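\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Var}{{\rm Var}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Lone}{{\mathcal L}^1}

\title[An optimal Helly theorem for systems of Young measures]
{An optimal Helly theorem for systems of generalized Young measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which bounds on the increments in time, given by Borel pseudometrics, make a sequence of compatible systems of generalized Young measures sequentially precompact. The condition is that every Cantor set of times contain finite subsets on which the average increment is arbitrarily small, for all large indices. It replaces the uniform bound on the variation in the Helly theorem of Dal Maso, DeSimone, Mora, and Morini, and it gives convergence at all times. We also characterize all sequentially precompact sequences of Borel systems, and show that no criterion involving a fixed number of times can do so. For convergence almost everywhere, on the contrary, two times are enough.
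\end{abstract}
\maketitle

{\small
\noindent{\bf Keywords:} Young measures, Helly's theorem, sequential compactness, Borel pseudometrics, Rosenthal's dichotomy

\noindent{\bf 2020 Mathematics Subject Classification:} 28A33, 26A45, 54H05
}
\tableofcontents

\section{Introduction}

Compatible systems of generalized Young measures were introduced by Dal Maso, DeSimone, Mora, and Morini \cite{DDMM}, who applied them to plasticity with softening \cite{DDMM2}. Such a system $\mu=(\mu_{t_1\dots t_m})$ records the joint oscillations and concentrations, at all finite sets of times, of a sequence of functions $u_k(t,x)$. The size of the increment of $\mu$ between two times is
$$
d_\mu(s,t):=\langle|\xi_2-\xi_1|,\mu_{st}\rangle\,,
$$
which reduces to $\|u(t)-u(s)\|_{L^1}$ for the system associated with a single function $u$.

The main result of \cite{DDMM} is a Helly theorem \cite[Theorem~8.10]{DDMM}. It assumes that the systems $\mu^k$ are bounded at one time and that
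\begin{equation}\label{BV}
\sup_{0\le t_0<\dots<t_n\le T}\ \sup_k\ \sum_{i=1}^n d_{\mu^k}(t_{i-1},t_i)<+\infty\,.
\end{equation}
It provides a subsequence which converges, outside a countable set of times, to a left continuous system with bounded variation. One more diagonal extraction gives convergence at the remaining times, if left continuity is given up. The substantial question concerns the hypothesis: how much control on the increments is really needed?

Later work includes the probabilistic description of systems of ordinary Young measures by Fiaschi \cite{Fia}, and a selection principle for monotone families of Young measures (see \cite{CT} and \cite[Theorem~3.17]{CLO}). For functions with values in a fixed metric space there is a large literature, surveyed in \cite{Chi19}. There the variation can be replaced by the modulus of variation \cite{Chi05}, or by the number of increments larger than $\e$ \cite{TC}. These conditions force the limit to have one-sided limits, and they are not necessary for pointwise convergence. For real functions exact criteria are due to Rosenthal \cite{Ros74,Ros77} and to Bourgain, Fremlin, and Talagrand \cite{BFT} (see also \cite{vH}). In our problem the systems $\mu^k$ are not given as curves in a common space, and from information on pairs of times one has to obtain convergence for any number of times.

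In this paper we answer the question above. Suppose that $d_{\mu^k}\le\rho_k$, where $\rho_k$ is a pointwise bounded sequence of Borel pseudometrics on a Borel set of times $A\subset\R$. We consider the condition
\begin{equation}\tag{V}\label{V}
\inf_{\substack{n\ge1\\ t_0<\dots<t_n\text{ in }P}}\ \limsup_{k\to\infty}\ \frac1n\sum_{i=1}^n\rho_k(t_{i-1},t_i)=0
\qquad\text{for every Cantor set }P\subset A\,.
\end{equation}
In comparison with \eqref{BV}, the sum has become an average, and the supremum over the times has become an infimum. Our main result (Theorem~\ref{main}) states that \eqref{V} holds \emph{if and only if} every sequence of systems which satisfies $d_{\mu^k}\le\rho_k$ and is bounded at one time is sequentially precompact, with no exceptional times. With $\rho_k=d_{\mu^k}$, the same condition is necessary and sufficient for sequential precompactness with limits $\mu$ such that $(A,d_\mu)$ is separable (Theorem~\ref{intrinsic}). The theorem of \cite{DDMM}, and the analogue for systems of the principle of \cite{TC}, are particular cases (Corollary~\ref{cor}).

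One would also like a criterion which imposes nothing on the limit. We give one in Theorem~\ref{general}, but it involves arbitrarily many times at once. This cannot be avoided: for every $m$ there is a sequence with no convergent subsequence whose $m$-time measures do not depend on $k$ (Theorem~\ref{counter}). The picture changes if null sets are neglected. If the two-time measures converge almost everywhere, then along a subsequence the $m$-time measures converge almost everywhere for every $m$, with no assumption on the increments (Theorem~\ref{twotimes}). A related phenomenon is Sun's theorem \cite{Sun} that essential pairwise independence implies essential mutual independence.

The main result rests on a compactness theorem for sequences of pseudometrics (Theorem~\ref{pseudo}). Its proof uses two known dichotomies, recalled in Section~\ref{sec:borel}. In the last step we turn an uncountable separated set into a dyadic scheme, in the manner of Stegall \cite{Ste}.

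\section{The increments of a compatible system}

We begin by recalling the setting of \cite{DDMM}. We fix a nonempty compact metric space $X$, a nonnegative Radon measure $\lambda$ with support $X$, and a finite dimensional Hilbert space $\Xi\ne\{0\}$.

For $m\ge1$ let $C_m$ be the space of continuous functions $f\colon X{\times}\Xi^m{\times}\R\to\R$ which are positively one-homogeneous in $(\xi,\eta)\in\Xi^m{\times}\R$. By restriction we identify it with the separable Banach space $C(X{\times}\Sigma_m)$, where $\Sigma_m$ is the unit sphere of $\Xi^m{\times}\R$. We call $f\in C_m$ \emph{Lipschitz} if it is Lipschitz in $(\xi,\eta)$ with a constant $c_f$ independent of $x$. These functions are dense in $C_m$ \cite[Lemma~2.4]{DDMM}.

The set $GY(X;\Xi^m)$ of \emph{generalized Young measures} consists of the positive linear functionals $\mu$ on $C_m$ which are supported in $\{\eta\ge0\}$ and satisfy $\langle\varphi(x)\eta,\mu\rangle=\int_X\varphi\,d\lambda$ for all $\varphi\in C(X)$. Each of them is represented by a finite nonnegative measure on $X{\times}\Sigma_m$, and its norm is $\|\mu\|_*=\langle|(\xi,\eta)|,\mu\rangle$. The set $GY(X;\Xi^m)$ is weakly$^*$ closed, so its bounded sequences have weakly$^*$ convergent subsequences.

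\begin{definition}
Let $A\subset\R$ be nonempty. A \emph{compatible system} is a family $\mu_\bt\in GY(X;\Xi^m)$, indexed by $m\ge1$ and $\bt=(t_1,\dots,t_m)\in A^m$, such that
\begin{equation}\label{compat}
\langle f,\mu_{t_{i_1}\dots t_{i_n}}\rangle=\langle f(x,\xi_{i_1},\dots,\xi_{i_n},\eta),\mu_\bt\rangle
\end{equation}
for all $f\in C_n$ and $i_1,\dots,i_n\in\{1,\dots,m\}$. The set of these systems is denoted by $SGY(A,X;\Xi)$. We say that $\mu^k$ \emph{converges} to $\mu$, and write $\mu^k\wto\mu$, if $\mu^k_\bt\wto\mu_\bt$ weakly$^*$ for every $m$ and every $\bt\in A^m$.
\end{definition}

\begin{remark}
In \cite{DDMM} only the indices $t_1<\dots<t_m$ are used. The two definitions are equivalent, since \eqref{compat} determines the other measures. A function $u\colon A\to L^1(X;\Xi)$ defines a system $\delta_u$ by
$$
\langle f,(\delta_u)_\bt\rangle:=\int_Xf(x,u(t_1),\dots,u(t_m),1)\,d\lambda\,.
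$$
\end{remark}

By \eqref{compat} the function $d_\mu(s,t):=\langle|\xi_2-\xi_1|,\mu_{st}\rangle$ is a pseudometric on $A$, and
\begin{equation}\label{norms}
\|\mu_\bt\|_*\le\sum_{i=1}^m\|\mu_{t_i}\|_*\,,\qquad
\big|\|\mu_s\|_*-\|\mu_t\|_*\big|\le d_\mu(s,t)\le\|\mu_s\|_*+\|\mu_t\|_*\,.
\end{equation}
If $f\in C_m$ is Lipschitz, then \eqref{compat}, applied to the $2m$ times $(\bs,\bt)$, gives
\begin{equation}\label{lip}
|\langle f,\mu_\bt\rangle-\langle f,\mu_\bs\rangle|\le c_f\sum_{i=1}^md_\mu(s_i,t_i)\,.
\end{equation}

\begin{remark}\label{lsc}
The variation $\Var(\mu;a,b)$ is the supremum of $\sum_id_\mu(t_{i-1},t_i)$ over all $a=t_0<\dots<t_n=b$ in $A$. If $\mu^k\wto\mu$, then $d_{\mu^k}\to d_\mu$ pointwise and $\|\mu^k_t\|_*\to\|\mu_t\|_*$. In particular $\Var(\mu;a,b)\le\liminf_k\Var(\mu^k;a,b)$ for all $a<b$ in $A$.
\end{remark}

\begin{definition}
A pseudometric is \emph{separable} if it admits a countable dense set. A system $\mu$ is \emph{separable} if $d_\mu$ is separable. It is \emph{Borel} if $A$ is a Borel set and $\bt\mapsto\langle f,\mu_\bt\rangle$ is a Borel function for every $m$ and $f\in C_m$.

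A sequence of systems is \emph{pointwise bounded} if $\sup_k\|\mu^k_t\|_*<+\infty$ for every $t$. It is \emph{sequentially precompact} if every subsequence has a convergent subsequence. For sequences of real functions, both terms refer to the values at each point and to pointwise convergence.
\end{definition}

\begin{lemma}\label{ascoli}
Let $\mu^k$ be a pointwise bounded sequence in $SGY(A,X;\Xi)$. If the pseudometric $\bar d:=\limsup_kd_{\mu^k}$ is separable, then a subsequence converges to a separable system.
\end{lemma}

\begin{proof}
Let $D$ be countable and $\bar d$-dense. By \eqref{norms} and a diagonal argument there is a subsequence along which $\mu^k_\bs$ converges for every $m$ and $\bs\in D^m$. Let $\bt\in A^m$ and let $f\in C_m$ be Lipschitz. Along this subsequence \eqref{lip} gives
$$
\limsup_{k,l\to\infty}|\langle f,\mu^k_\bt\rangle-\langle f,\mu^l_\bt\rangle|\le2c_f\inf_{\bs\in D^m}\sum_{i=1}^m\bar d(s_i,t_i)=0\,.
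$$
By density and \eqref{norms}, $\mu^k_\bt$ converges weakly$^*$ to some $\mu_\bt$. Condition \eqref{compat} passes to the limit, and $d_\mu\le\bar d$.
\end{proof}

\section{Borel functions and Cantor sets}\label{sec:borel}

This section collects known results. Here and in the next section $B$ is a Borel subset of a Euclidean space. We set $Z:=\{0,1\}^{\N}$, with $\N=\{1,2,\dots\}$. A \emph{cylinder} is a subset of $Z$ obtained by prescribing finitely many initial coordinates, and a \emph{Cantor set} is a set homeomorphic to $Z$. For $M,M'\subset\N$ we write $M'\subset^*M$ if $M'\setminus M$ is finite.

We shall use the following facts (see \cite[Sections~8, 13, and 19]{Kec}).
\begin{itemize}
\item[(F1)] Given countably many real Borel functions on $B$, there is a finer Polish topology on $B$ for which they are all continuous. If $B$ is uncountable, it contains a Cantor set.
\item[(F2)] On a Polish space, a real Borel function has a continuous restriction to some comeagre set. A Borel set which is nonmeagre in every nonempty open set is comeagre.
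\item[(F3)] (Kuratowski--Ulam) A Borel subset of a product of two Polish spaces is meagre if and only if its sections are meagre over a comeagre set of points.
\item[(F4)] (Mycielski) Let $P$ be a Cantor set and let $R_j\subset P^{n_j}$, $j\in\N$, be comeagre. There is a Cantor set $Q\subset P$ such that, for every $j$, all $n_j$-tuples of distinct points of $Q$ belong to $R_j$.
\end{itemize}

The first lemma is a form of Rosenthal's dichotomy \cite{Ros74,Ros77,BFT}. We prove the exact statement that we need.

\begin{lemma}\label{rosenthal}
Let $F_k\colon B\to\R$ be a pointwise bounded sequence of Borel functions with no pointwise convergent subsequence. Then there exist $a<b$, indices $k_1<k_2<\cdots$, and a continuous map $\phi\colon Z\to B$ such that
$$
F_{k_n}(\phi(z))<a\quad\text{if }z_n=0\,,\qquad F_{k_n}(\phi(z))>b\quad\text{if }z_n=1\,.
$$
\end{lemma}

\begin{proof}
By (F1) we may assume that $B$ is a complete separable metric space and that the $F_k$ are continuous. For $M\subset\N$ infinite, let $D(M,a,b)$ be the set of points at which each of the inequalities $F_k<a$ and $F_k>b$ holds for infinitely many $k\in M$. If $M'\subset^*M$, then $D(M',a,b)\subset D(M,a,b)$.

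Enumerate the triples $(a,b,U)$ with $a<b$ rational and $U$ in a countable base. For each triple in turn, pass to an infinite subset $M'$ of the current set of indices with $D(M',a,b)\cap U=\emptyset$, if one exists. A diagonal set $M$ then has the following property for all triples: if $U$ meets $D(M,a,b)$, it meets $D(M',a,b)$ for every infinite $M'\subset M$.

Since $F_k$ does not converge along $M$, some set $D=D(M,a,b)$ is nonempty. If a basic open set $U$ meets $D$, then $U\cap D$ meets $\{F_k<a\}$ for all large $k\in M$. Otherwise the exceptional indices would form an infinite set $M'$ with $D(M',a,b)\cap U=\emptyset$. The same holds for $\{F_k>b\}$.

Starting from $B$, we can therefore choose inductively $k_n$ and basic open sets $U_w$, $w\in\{0,1\}^n$, which meet $D$ and have diameter at most $2^{-n}$, such that $\overline U_{wj}\subset U_w$, $F_{k_n}<a$ on $U_w$ if $w_n=0$, and $F_{k_n}>b$ on $U_w$ if $w_n=1$. Let $\phi(z)$ be the only point of $\bigcap_nU_{z_1\dots z_n}$.
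\end{proof}

The second lemma is the version for pseudometrics of Silver's theorem (see \cite[Theorem~2.2]{Ding}). We recall how it follows from the dichotomy of Kechris, Solecki, and Todorcevic, by the method of \cite{Mil}.

\begin{lemma}\label{silver}
If a Borel pseudometric $\rho$ on $B$ is not separable, there exist $\e>0$ and a Cantor set $P\subset B$ such that $\rho(s,t)>\e$ for all distinct $s,t\in P$.
\end{lemma}

\begin{proof}
By \cite[Section~6]{KST} there is a graph $G_0$ on $Z$ with two properties. Every Borel set containing no edge of $G_0$ is meagre. For every Borel graph $G$ on a Polish space $Y$, either $Y$ is a countable union of sets containing no edge of $G$, or some continuous map $\phi\colon Z\to Y$ sends edges of $G_0$ to edges of $G$.

Choose $\e>0$ such that $B$ is not a countable union of sets of $\rho$-diameter at most $2\e$. Give $B$ a finer Polish topology and take $G=\{\rho>2\e\}$. The second alternative holds. For each $z$ the set $\{z':\rho(\phi(z),\phi(z'))\le\e\}$ contains no edge of $G_0$, so it is meagre. By (F3) and (F4) there is a Cantor set $Q\subset Z$ with $\rho(\phi(z),\phi(z'))>\e$ for distinct $z,z'\in Q$. We take $P:=\phi(Q)$.
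\end{proof}

\section{Sequences of pseudometrics}

We now prove the compactness theorem behind our selection principle. It is convenient to use a condition which is formally weaker than \eqref{V} and does not refer to an order.

\begin{definition}
A \emph{chain} in $P$ is a finite sequence $t_0,\dots,t_n$ of distinct points of $P$, with $n\ge1$. A sequence $\rho_k$ of pseudometrics on $B$ satisfies condition \eqref{M} if
\begin{equation}\tag{M}\label{M}
\inf_{\text{chains in }P}\ \limsup_{k\to\infty}\ \min_{1\le i\le n}\rho_k(t_{i-1},t_i)=0\qquad\text{for every Cantor set }P\subset B\,.
\end{equation}
\end{definition}

\begin{theorem}\label{pseudo}
Let $\rho_k$ be a pointwise bounded sequence of Borel pseudometrics on $B$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\rho_k$ satisfies \eqref{M};
\item[(b)] every subsequence of $\rho_k$ has a further subsequence which converges pointwise on $B^2$ to a separable pseudometric;
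\item[(c)] every sequence $v_k\colon B\to[0,1]$ with $|v_k(s)-v_k(t)|\le\rho_k(s,t)$ for all $k,s,t$ is sequentially precompact.
\end{itemize}
If $B\subset\R$, they are also equivalent to \eqref{V} with $A=B$.
\end{theorem}

We first show that \eqref{M} yields information on open sets. Given $\e>0$ and a continuous map $\phi\colon Z\to B$, we call a cylinder $W$ \emph{$(k,\phi)$-small} if there is $s\in B$ such that $\rho_k(s,\phi(z))\le\e$ for all $z$ in a comeagre subset of $W$. This property is inherited by smaller cylinders.

\begin{lemma}\label{small}
Assume that the $\rho_k$ are Borel and satisfy \eqref{M}, and let $\e$ and $\phi$ be as above. Every cylinder $U$ contains finitely many cylinders such that, for each sufficiently large $k$, at least one of them is $(k,\phi)$-small.
\end{lemma}

\begin{proof}
Suppose that this is false for $U$. For $n,l\ge1$ we consider the Borel sets
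\begin{gather*}
H_{n,k}:=\{(z^0,\dots,z^n)\in U^{n+1}:\rho_k(\phi(z^{i-1}),\phi(z^i))>\e\text{ for }i=1,\dots,n\}\,,\\
R_{n,l}:=\bigcup_{k\ge l}H_{n,k}\,.
\end{gather*}
Given cylinders $W_0,\dots,W_n\subset U$, there is $k\ge l$ for which none of them is $(k,\phi)$-small. Thus, for every $z'$ and every $i$, the set $\{z\in W_i:\rho_k(\phi(z'),\phi(z))>\e\}$ is nonmeagre. By (F3) and induction on $i$, the set $H_{i,k}\cap(W_0{\times}\cdots{\times}W_i)$ is nonmeagre for $i=1,\dots,n$. Hence $R_{n,l}$ is comeagre in $U^{n+1}$, by (F2).

By (F4) there is a Cantor set $Q\subset U$ such that each chain $z^0,\dots,z^n$ in $Q$ belongs to $H_{n,k}$ for infinitely many $k$. The case $n=1$ shows that $\phi$ is injective on $Q$. So $\phi(Q)$ is a Cantor set, on which the infimum in \eqref{M} is at least $\e$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pseudo}]
We proceed in six steps.

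\medskip\noindent
{\it Step 1. {\rm(a)} implies {\rm(b)}.}
Suppose that some subsequence of $\rho_k$ has no pointwise convergent subsequence. Lemma~\ref{rosenthal}, applied on $B^2$, gives $a<b$, indices $k_n$, and continuous maps $\phi_1,\phi_2\colon Z\to B$ such that $\rho_{k_n}(\phi_1(z),\phi_2(z))$ is less than $a$ if $z_n=0$ and greater than $b$ if $z_n=1$. By the triangle inequality,
\begin{equation}\label{split}
\rho_{k_n}(\phi_1(z),\phi_1(z'))+\rho_{k_n}(\phi_2(z),\phi_2(z'))>b-a\qquad\text{if }z_n\ne z'_n\,.
\end{equation}

Let $\e:=(b-a)/4$. We apply Lemma~\ref{small} to $\phi_1$ in $Z$, and then to $\phi_2$ in each of the resulting cylinders. We obtain a finite family of cylinders such that, for each large $n$, some member $W$ is both $(k_n,\phi_1)$-small and $(k_n,\phi_2)$-small. For large $n$ no member of the family prescribes the $n$-th coordinate. The intersection of the two comeagre subsets of $W$ then contains points $z,z'$ with $z_n\ne z'_n$. For these points the left-hand side of \eqref{split} is at most $4\e=b-a$, which is impossible.

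Thus every subsequence has a further subsequence converging pointwise to a Borel pseudometric $\rho$. If $\rho$ were not separable, the Cantor set of Lemma~\ref{silver} would violate \eqref{M}.

\medskip\noindent
{\it Step 2. {\rm(b)} implies {\rm(c)}.}
More generally, let $v_k\colon B\to\R$ be pointwise bounded, with $|v_k(s)-v_k(t)|\le\rho_k(s,t)$. Any subsequence has a further subsequence along which $\rho_k$ converges to a pseudometric $\rho$ with a countable dense set $D$, and $v_k$ converges on $D$. Along it, for every $t\in B$,
$$
\limsup_{k,l\to\infty}|v_k(t)-v_l(t)|\le2\inf_{s\in D}\rho(s,t)=0\,.
$$

\medskip\noindent
{\it Step 3. Construction of a tree.}
From now on we assume (c). Let $P\subset B$ be a Cantor set. We order it by means of a homeomorphism onto a subset of $\R$, taking the identity if $B\subset\R$. We shall prove that the infimum in \eqref{V} vanishes for $P$. This gives (a), and also \eqref{V} if $B\subset\R$. Since \eqref{V} clearly implies \eqref{M}, the theorem will follow.

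Suppose instead that this infimum is greater than $4\e$ for some $\e>0$. This remains true if $P$ is replaced by a smaller Cantor set. Fix $s\in P$. One of the Borel sets $\{t\in P:\sup_k\rho_k(s,t)\le j\}$, $j\in\N$, is uncountable. By (F1) we may therefore assume that $\rho_k\le R$ on $P^2$, with $R$ independent of $k$. By (F2) and (F4) we may also assume that
\begin{equation}\label{cont}
\text{each $\rho_k$ is continuous on }\{(s,t)\in P^2:s\ne t\}\,.
\end{equation}

Fix an integer $L\ge2$ with $R\le\e L$. Starting from $U_\emptyset=P$, we construct indices $k_1<k_2<\cdots$ and nonempty relatively clopen sets $U_w\subset P$, $w\in\{1,\dots,L\}^n$, of Euclidean diameter at most $2^{-n}$. We require that $U_{wj}\subset U_w$, that the sets of level $n$ lie one after the other in $P$ according to the lexicographic order, and that
\begin{equation}\label{tree}
\sum_{w\in\{1,\dots,L\}^{n-1}}\ \sum_{j=1}^{L-1}\ \inf_{U_{wj}\times U_{w(j+1)}}\rho_{k_n}>\e L^n\,.
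\end{equation}
Given level $n-1$, choose points $t_{w1}<\dots<t_{wL}$ in each $U_w$. Together they form an increasing chain of $L^n$ points. For some arbitrarily large $k_n$, the sum of the $\rho_{k_n}$-distances of consecutive points exceeds $4\e(L^n-1)\ge2\e L^n$. The pairs lying in different sets $U_w$ contribute at most $RL^{n-1}\le\e L^n$. By \eqref{cont}, sufficiently small clopen neighbourhoods $U_{wj}$ of $t_{wj}$ satisfy all the requirements.

Let $\gamma$ be the uniform product probability on $\{1,\dots,L\}^{\N}$. Let $\sigma_n$ be the map which adds $1$ modulo $L$ to the $n$-th coordinate; it preserves $\gamma$. Let $\psi(z)$ be the only point of $\bigcap_nU_{z_1\dots z_n}$. The map $\psi$ is continuous, and \eqref{tree} gives
\begin{equation}\label{mean}
\int\rho_{k_n}(\psi(z),\psi(\sigma_nz))\,d\gamma(z)>\e\qquad\text{for every }n\,.
\end{equation}

\medskip\noindent
{\it Step 4. Nonseparability along every subsequence.}
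Let $K:=\{k_1,k_2,\dots\}$. We claim that, for every infinite $M\subset K$, the pseudometric $\rho^M:=\limsup_{k\in M}\rho_k$ is not separable on $P$.

Otherwise, let $(s_j)$ be a dense sequence, and let $J(z)$ be the least $j$ with $\rho^M(s_j,\psi(z))<\e/4$. The function $J$ is Borel. By \eqref{mean}, the triangle inequality, and the invariance of $\gamma$,
$$
\e<2\int\rho_{k_n}(s_{J(z)},\psi(z))\,d\gamma(z)+R\,\gamma(\{J\ne J\circ\sigma_n\})\,.
$$
Outside a set of arbitrarily small measure, $J$ agrees with a function of finitely many coordinates. Hence the last term tends to $0$. Letting $k_n\to\infty$ in $M$ and using Fatou's Lemma for bounded functions, we obtain $\e\le\e/2$. This proves the claim.

\medskip\noindent
{\it Step 5. An uncountable separated set.}
By recursion on the countable ordinals $\beta$ we choose infinite sets $M_\beta\subset K$, points $s_\beta\in P$, and numbers $\delta_\beta\in(0,1)$ such that the limit
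$$
g_\beta(t):=\lim_{k\in M_\beta}\min\{1,\rho_k(s_\beta,t)\}
$$
exists for every $t\in B$, and
$$
M_\beta\subset^*M_\alpha\,,\qquad g_\alpha(s_\beta)>\delta_\beta\qquad\text{for all }\alpha<\beta\,.
$$
At stage $\beta$ only countably many choices have been made, so a diagonal argument gives an infinite $M\subset K$ with $M\subset^*M_\alpha$ for all $\alpha<\beta$. By Step~4 the set $\{s_\alpha:\alpha<\beta\}$ is not $\rho^M$-dense in $P$. Since $g_\alpha=\min\{1,\rho^M(s_\alpha,\cdot)\}$, we can choose $s_\beta$ and $\delta_\beta$. Then (c), applied to $v_k:=\min\{1,\rho_k(s_\beta,\cdot)\}$, gives $M_\beta\subset M$.

The points $s_\beta$ are distinct. Thus $S:=\{s_\beta:\delta_\beta>\delta\}$ is uncountable for some $\delta\in(0,1)$. Every finite set $F\subset S$ has the following property:
\begin{equation}\label{sep}
\text{for infinitely many $k$,}\quad\rho_k(s,t)>\delta\text{ for all distinct }s,t\in F\,.
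\end{equation}
Indeed, all large $k\in M_\beta$ will do, where $\beta$ is the largest index occurring in $F$. After removing countably many points, we may assume that $S$ has no isolated points in the Euclidean topology.

\medskip\noindent
{\it Step 6. Conclusion.}
Starting from $V_\emptyset=P$, we construct indices $l_1<l_2<\cdots$ and relatively clopen sets $V_w\subset P$, $w\in\{0,1\}^n$, which meet $S$ and satisfy $V_{wj}\subset V_w$ and
$$
\rho_{l_n}>\delta\quad\text{on }V_w{\times}V_{w'}\qquad\text{for distinct }w,w'\in\{0,1\}^n\,.
$$
To pass to level $n$, choose two points of $S$ in each set of level $n-1$, choose $l_n$ by \eqref{sep}, and take small neighbourhoods by \eqref{cont}.

Let $E_n$ be the union of the sets $V_w$ of level $n$ with $w_n=0$. We define on $B$
$$
v_{l_n}(t):=\min\Big\{\delta,\inf_{s\in E_n}\rho_{l_n}(s,t)\Big\}\,,
$$
and $v_k:=0$ for the other indices. These functions are admissible in (c). By compactness, for every $z\in Z$ there is $t_z\in\bigcap_nV_{z_1\dots z_n}$, and $v_{l_n}(t_z)=\delta z_n$ for all $n$. Hence no subsequence of $v_{l_n}$ converges pointwise. This contradicts (c).
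\end{proof}

\section{The selection theorem}

We can now state the main result. In the rest of the paper $A\subset\R$ is a nonempty Borel set.

\begin{theorem}\label{main}
Let $\rho_k$ be a pointwise bounded sequence of Borel pseudometrics on $A$, and let $t_*\in A$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\rho_k$ satisfies \eqref{V};
\item[(b)] every sequence $\mu^k$ in $SGY(A,X;\Xi)$ such that
$$
d_{\mu^k}\le\rho_k\ \text{ for all }k\,,\qquad\sup_k\|\mu^k_{t_*}\|_*<+\infty
$$
is sequentially precompact.
\end{itemize}
If they hold, the limits of all convergent subsequences in {\rm(b)} are separable.
\end{theorem}

\begin{proof}
Assume (a), and let $\mu^k$ be as in (b). It is pointwise bounded by \eqref{norms}. By Theorem~\ref{pseudo}, every subsequence has a further subsequence along which $\rho_k$ converges to a separable pseudometric. Along it $\limsup_kd_{\mu^k}$ is separable too. Lemma~\ref{ascoli} gives (b) and the last assertion.

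Assume (b). Let $v_k$ be as in Theorem~\ref{pseudo}(c), and let $e\in\Xi$ be a unit vector. We consider the functions $u_k(t):=v_k(t)e/\lambda(X)$, which are constant in $x$, and the systems $\mu^k:=\delta_{u_k}$. Then
$$
d_{\mu^k}(s,t)=|v_k(s)-v_k(t)|\,,\qquad\|\mu^k_t\|_*\le\lambda(X)+1\,,\qquad\langle e\cdot\xi,\mu^k_t\rangle=v_k(t)\,.
$$
By (b) the sequence $v_k$ is sequentially precompact, and Theorem~\ref{pseudo} gives \eqref{V}.
\end{proof}

\begin{remark}
The systems in Theorem~\ref{main} need not be measurable in time. Condition \eqref{V} remains necessary if in (b) we only ask for convergence outside a countable set of times, as in \cite{DDMM}. Indeed, a bounded sequence of real functions which converges outside a countable set has a subsequence which converges everywhere.
\end{remark}

The next theorem gives the corresponding criterion for a single sequence of systems.

\begin{theorem}\label{intrinsic}
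Let $\mu^k$ be a sequence in $SGY(A,X;\Xi)$ such that each $d_{\mu^k}$ is a Borel function. Every subsequence of $\mu^k$ has a further subsequence converging to a separable system if and only if $\mu^k$ is pointwise bounded and $\rho_k:=d_{\mu^k}$ satisfies \eqref{V}.
\end{theorem}

\begin{proof}
Sufficiency follows from \eqref{norms} and Theorem~\ref{main}. Conversely, by Remark~\ref{lsc} the compactness property implies that $\mu^k$ is pointwise bounded and that $d_{\mu^k}$ satisfies condition (b) of Theorem~\ref{pseudo}.
\end{proof}

To compare these results with earlier ones, let $A=[0,T]$. Let $N_\e(\mu)$ be the supremum of the integers $n\ge0$ for which there exist $s_1<t_1\le s_2<t_2\le\dots\le s_n<t_n$ with $d_\mu(s_i,t_i)>\e$ for all $i$. This is the analogue of the quantity used in \cite{TC}.

\begin{corollary}\label{cor}
Let $\mu^k$ be a pointwise bounded sequence in $SGY([0,T],X;\Xi)$ with $\limsup_kN_\e(\mu^k)<+\infty$ for every $\e>0$. Then a subsequence converges to a system $\mu$.

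Moreover, there exist a system $\mu^-$ and a set $\Theta\subset[0,T]$, which contains $0$ and has at most countable complement, such that $\mu^-_\bt=\mu_\bt$ for all $m$ and $\bt\in\Theta^m$. The system $\mu^-$ is left continuous, that is, $\mu^-_\bs\wto\mu^-_\bt$ as $\bs\to\bt$ with $s_i\le t_i$, and
$$
\Var(\mu^-;0,T)\le\Var(\mu;0,T)\,,\qquad\sup_t\|\mu^-_t\|_*\le\sup_t\|\mu_t\|_*<+\infty\,.
$$
\end{corollary}

\begin{proof}
Let $\nu$ be a system with $N_\e(\nu)<+\infty$. Every $t$ has punctured left and right neighbourhoods of $d_\nu$-diameter at most $\e$, since otherwise there would be infinitely many disjoint intervals with increment greater than $\e$. By compactness, $[0,T]$ has a finite partition into points and open intervals of $d_\nu$-diameter at most $\e$. We call it an $\e$-partition for $\nu$.

After discarding finitely many terms, we find $\e_k\to0$ such that $\mu^k$ has an $\e_k$-partition. Let $\pi_k$ send each piece to one of its points, and set
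$$
\rho_k(s,t):=d_{\mu^k}(\pi_k(s),\pi_k(t))+2\e_k\quad\text{for }s\ne t\,,\qquad\rho_k(t,t):=0\,.
$$
These are Borel pseudometrics, and $d_{\mu^k}\le\rho_k\le d_{\mu^k}+4\e_k$. If $n>\limsup_kN_\e(\mu^k)$, all chains $t_0<\dots<t_n$ satisfy $\limsup_k\min_i\rho_k(t_{i-1},t_i)\le\e$. Thus \eqref{M} holds, and Theorems~\ref{pseudo} and~\ref{main} give a subsequence converging to some $\mu$.

We have $N_\e(\mu)\le\limsup_kN_\e(\mu^k)$, so $\mu$ has a $1/j$-partition for every $j$. By \eqref{norms} the norms $\|\mu_t\|_*$ are bounded. By \eqref{lip} the weak$^*$ limits $\mu^-_\bt:=\lim_{r\to1^-}\mu_{r\bt}$ exist. They form a compatible system, and $d_{\mu^-}(s,t)=\lim_{r\to1^-}d_\mu(rs,rt)$. The two estimates follow. Also, $d_{\mu^-}(s,t)\to0$ as $s\to t^-$, which gives left continuity by \eqref{lip}. Finally, let $\Theta$ consist of $0$ and of the times which lie in an open interval of each $1/j$-partition. For $t\in\Theta$ we have $d_\mu(rt,t)\to0$, hence $\mu^-_\bt=\mu_\bt$ on $\Theta^m$.
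\end{proof}

\begin{remark}
If $\Var(\mu^k;0,T)\le C$ and $\|\mu^k_{t_*}\|_*\le C_*$, then $N_\e(\mu^k)\le C/\e$ and $\|\mu^k_t\|_*\le C_*+C$. Hence Corollary~\ref{cor} and Remark~\ref{lsc} contain all the assertions of \cite[Theorem~8.10]{DDMM}.

Condition \eqref{V} is strictly weaker than the hypothesis of the corollary. For example, let $E$ be a Borel set such that $E$ and its complement have positive measure in every interval, and let $u_k(t):=1_E(t)w_k$ with $\|w_k\|_{L^1}=1$. The increments of $\delta_{u_k}$ satisfy \eqref{V} with $n=1$, while $N_{1/2}(\delta_{u_k})$ is infinite on every interval.
\end{remark}

\begin{remark}
In \eqref{V} Cantor sets cannot be replaced by intervals, and the Borel assumption cannot be dropped. To see this, let $z\mapsto t_z$ be a bijection of $Z$ onto a set $E\subset[0,1]$. Define $v_k(t_z):=z_k$ and $v_k:=0$ outside $E$, and let $\rho_k(s,t):=|v_k(s)-v_k(t)|$. No subsequence of $v_k$ converges pointwise. If $E$ is the ternary Cantor set with its usual coding, the $\rho_k$ are Borel, and every interval contains two points outside $E$. If $E$ is a Bernstein set, every Cantor set contains two points outside $E$, so that \eqref{V} holds.
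\end{remark}

\section{Limits which need not be separable}

Fast oscillations in time may produce limits which are not separable. The following criterion covers this case too.

\begin{theorem}\label{general}
A sequence $\mu^k$ of Borel systems in $SGY(A,X;\Xi)$ is sequentially precompact if and only if it is pointwise bounded and
$$
\inf_{\text{\rm chains }\bt^0,\dots,\bt^n\text{ \rm in }P}\ \limsup_{k\to\infty}\ \min_{1\le i\le n}|\langle f,\mu^k_{\bt^i}\rangle-\langle f,\mu^k_{\bt^{i-1}}\rangle|=0
$$
for every $m$, every $f\in C_m$, and every Cantor set $P\subset A^m$.
\end{theorem}

\begin{proof}
Pointwise boundedness is necessary by Remark~\ref{lsc}, so we assume it. By \eqref{norms}, the separability of the spaces $C_m$, and a diagonal argument, $\mu^k$ is sequentially precompact if and only if each sequence $F_k(\bt):=\langle f,\mu^k_\bt\rangle$ is.

We apply Theorem~\ref{pseudo} to $B=A^m$ and $\rho_k(\bs,\bt):=|F_k(\bs)-F_k(\bt)|$. If \eqref{M} holds, $F_k$ is sequentially precompact by Step~2 of its proof. Conversely, if a subsequence of $F_k$ converges to $F$, then along it $\rho_k$ converges to $|F(\bs)-F(\bt)|$, which is separable. So sequential precompactness of $F_k$ implies \eqref{M}.
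\end{proof}

Unlike Theorem~\ref{intrinsic}, this criterion uses every value of $m$. The next result shows that any such criterion must do so: the measures with at most $m$ times may fail to distinguish a constant sequence from one with no convergent subsequence.

\begin{theorem}\label{counter}
Let $X=A=[0,1]$, let $\lambda$ be the Lebesgue measure, and let $\Xi=\mathbb C\simeq\R^2$. For every $m\ge1$ there exist Borel systems $\nu$ and $\nu^k$ such that
\begin{itemize}
\item[(a)] $\nu^k_\bt=\nu_\bt$ for every $k$ and every $\bt\in A^m$;
\item[(b)] if $\Theta\subset A$ is measurable with positive Lebesgue measure, there is no subsequence along which $\nu^k_\bt$ converges for all $\bt\in\Theta^{m+1}$.
\end{itemize}
\end{theorem}

\begin{proof}
For $k\ge0$ and $l\ge1$ we define
$$
p_t(x):=\sum_{q=0}^{m-1}t^qx^{q+1}\,,\qquad u_{k,l}(t)(x):=\exp\big(\ii kt^m+\ii l\,p_t(x)\big)\,.
$$
For $\bt\in A^r$ and $\bn\in\mathbb Z^r$, let $c(\bt,\bn):=1$ if the polynomial $\sum_jn_jp_{t_j}$ is identically zero, and $c(\bt,\bn):=0$ otherwise. In the latter case the polynomial is not constant, so the image of $\lambda$ under it is absolutely continuous. By the Riemann--Lebesgue Lemma, for $\varphi\in C(X)$,
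\begin{equation}\label{moments}
\lim_{l\to\infty}\int_X\varphi\prod_{j=1}^ru_{k,l}(t_j)^{n_j}\,d\lambda
=c(\bt,\bn)\exp\Big(\ii k\sum_{j=1}^rn_jt_j^m\Big)\int_X\varphi\,d\lambda\,.
\end{equation}
Let $\mathbb T$ be the unit circle. The functions $\varphi(x)\xi_1^{n_1}\cdots\xi_r^{n_r}$ span a dense subspace of $C(X{\times}\mathbb T^r;\mathbb C)$. Therefore $\delta_{u_{k,l}}$ converges, as $l\to\infty$, to a system $\nu^k$, which is determined by the moments \eqref{moments}. It is Borel, being a limit of systems which depend continuously on the times. We set $\nu:=\nu^0$.

If $r\le m$ and $t_1,\dots,t_r$ are distinct, the Vandermonde determinant shows that $c(\bt,\bn)=0$ for $\bn\ne0$. Then \eqref{moments} does not depend on $k$, and (a) follows from \eqref{compat}.

Now let $t_j:=t+jh$ and $n_j:=(-1)^{m-j}\binom mj$ for $j=0,\dots,m$. The sum $\sum_jn_jt_j^q$ is $0$ for $q<m$ and $m!\,h^m$ for $q=m$. So the corresponding moment, with $\varphi=1$, equals $\exp(\ii k\,m!\,h^m)$. Its real and imaginary parts have the form $\langle f,\nu^k_\bt\rangle$ with $f\in C_{m+1}$. Indeed, a continuous real function on $X{\times}\mathbb T^{m+1}$ extends to a continuous function $g$ with compact support, and we can take $f:=\eta\,g(x,\xi/\eta)$ for $\eta>0$ and $f:=0$ for $\eta\le0$.

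By the continuity of translations in $L^1$, for every sufficiently small $h>0$ the set $\Theta$ contains a progression $t,t+h,\dots,t+mh$. If (b) were false, a subsequence of $e^{\ii ky}$ would converge for all $y$ in an interval. The limit would have modulus one, while by dominated convergence and the Riemann--Lebesgue Lemma it would vanish almost everywhere.
\end{proof}

\section{Convergence almost everywhere}

For $m\ge2$, the arithmetic progressions used in Theorem~\ref{counter} form a null set in $A^{m+1}$. In this section we prove that, once the two-time measures converge, such an obstruction can always be confined to a null set. We fix a Borel probability measure $\tau$ on $A$, and denote its powers by $\tau^m$.

\begin{theorem}\label{twotimes}
Let $\mu^k$ be a pointwise bounded sequence of Borel systems in $SGY(A,X;\Xi)$. Assume that $\mu^k_{st}$ converges weakly$^*$ for $\tau^2$-a.e.\ $(s,t)$. Then there exist a subsequence and $\mu\in SGY(A,X;\Xi)$ such that, along this subsequence,
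$$
\mu^k_\bt\wto\mu_\bt\qquad\text{for every }m\text{ and for $\tau^m$-a.e.\ }\bt\in A^m\,.
$$
\end{theorem}

Because of concentrations, test functions have to be one-homogeneous, and this class is not closed under products. We recover a product structure by integrating over dilations.

\begin{definition}
Let $\mathcal G$ be the set of continuous functions on $X{\times}\Xi{\times}\R$ whose support is compact and disjoint from $X{\times}\{(0,0)\}$. Let $\mathcal A_m$ be the linear span of the products
\begin{equation}\label{product}
G(x,\xi,\eta)=\prod_{i\in I}g_i(x,\xi_i,\eta)\,,\qquad\emptyset\ne I\subset\{1,\dots,m\}\,,\quad g_i\in\mathcal G\,.
\end{equation}
For $G\in\mathcal A_m$ we set
$$
HG(x,\xi,\eta):=\int_0^{+\infty}G(x,\xi/r,\eta/r)\,dr\,.
$$
\end{definition}

The set $\mathcal A_m$ is an algebra of bounded continuous functions, each of which vanishes for small $|(\xi,\eta)|$. By dominated convergence and a change of variables, $HG\in C_m$.

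\begin{lemma}\label{dense}
The space $H\mathcal A_m$ is dense in $C_m$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a finite signed measure on $X{\times}\Sigma_m$ which annihilates $H\mathcal A_m$. We have to show that $\sigma=0$. The map $(x,e,r)\mapsto(x,e/r)$ is a homeomorphism of $X{\times}\Sigma_m{\times}(0,+\infty)$ onto $E:=X{\times}((\Xi^m{\times}\R)\setminus\{0\})$. It sends $\sigma\otimes\Lone$ to a signed Radon measure $\kappa$. Every $G\in\mathcal A_m$ is $|\kappa|$-integrable, and $\int G\,d\kappa=0$. Hence the finite measure $G\kappa$ annihilates the algebra $\R+\mathcal A_m$.

The functions of $\mathcal A_m$ separate the points of $E$ and have no common zero in $E$; for this it is enough to consider single factors in \eqref{product}. Let $\varphi$ be bounded and continuous on $E$. By the Stone--Weierstrass Theorem and truncation, on each compact set $\varphi$ is a uniform limit of functions in the uniform closure of $\R+\mathcal A_m$ which are bounded on $E$ by $\sup|\varphi|$. Since $E$ is a countable union of compact sets, it follows that $\int\varphi\,G\,d\kappa=0$. So $G\kappa=0$ for all $G\in\mathcal A_m$, which gives $\kappa=0$ and $\sigma=0$.
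\end{proof}

\begin{proof}[Proof of Theorem~\ref{twotimes}]
Let $b(t):=\sup_k\|\mu^k_t\|_*$, a finite Borel function. Replacing $\tau$ by an equivalent probability measure, we may assume that $b\in L^2(\tau)$.

\medskip\noindent
{\it Step 1. Reduction to products.}
It is enough to prove that, for every $m$ and $f\in C_m$,
\begin{equation}\label{goal}
\text{the sequence }F_k(\bt):=\langle f,\mu^k_\bt\rangle\text{ is precompact in }L^2(\tau^m)\,.
\end{equation}
Indeed, a diagonal argument then gives a subsequence along which $F_k$ converges almost everywhere, for every $m$ and all $f$ in a countable dense subset of $C_m$. By \eqref{norms}, $\mu^k_\bt$ converges weakly$^*$ for $\tau^m$-a.e.\ $\bt$. By \eqref{norms} and Tychonoff's Theorem the subsequence has a cluster point $\mu\in SGY(A,X;\Xi)$ in the product of the weak$^*$ topologies \cite[Theorem~7.7]{DDMM}. Whenever $\mu^k_\bt$ converges, its limit must be $\mu_\bt$.

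Since $|F_k(\bt)|\le\|f\|\sum_ib(t_i)$, the functions $f$ satisfying \eqref{goal} form a closed subspace of $C_m$. By Lemma~\ref{dense} we may take $f=HG$, with $G$ as in \eqref{product}. Dropping the unused variables, we may assume that $I=\{1,\dots,m\}$. For $m\le2$, \eqref{goal} follows from the hypothesis, \eqref{compat}, and dominated convergence. So let $m\ge3$.

\medskip\noindent
{\it Step 2. An estimate in terms of two times.}
Below $C$ denotes a constant depending only on $g_1,\dots,g_m$. Let
$$
K_k(s,t):=\langle HG_1,\mu^k_{st}\rangle\,,\qquad G_1(x,\xi_1,\xi_2,\eta):=g_1(x,\xi_1,\eta)\,g_1(x,\xi_2,\eta)\,.
$$
Fix $k$ and $\bt'=(t_2,\dots,t_m)$. Since $g_i(x,\xi_i/r,\eta/r)=0$ for $r>C|(\xi_i,\eta)|$, we have $|K_k(s,t)|\le Cb(s)$ and $|F_k(s,\bt')|\le Cb(s)$. We claim that, for every real $\varphi\in L^2(\tau)$,
\begin{equation}\label{bessel}
\Big|\int_A\varphi(s)F_k(s,\bt')\,d\tau(s)\Big|^2\le Cb(t_2)\int_{A^2}\varphi(s)\varphi(t)K_k(s,t)\,d\tau^2(s,t)\,.
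\end{equation}

By approximation we may take $\varphi$ bounded and Borel. Given $s_1,\dots,s_N\in A$, let $\tilde\mu$ be the nonnegative measure representing $\mu^k_{s_1\dots s_Nt_2\dots t_m}$, in the variables $(x,\xi_1,\dots,\xi_N,\xi'_2,\dots,\xi'_m,\eta)$. In the Hilbert space $L^2(\tilde\mu\otimes\Lone)$, with $r\in(0,+\infty)$, we consider
$$
a_j:=g_1(x,\xi_j/r,\eta/r)\,,\qquad a':=\prod_{i=2}^mg_i(x,\xi'_i/r,\eta/r)\,.
$$
By \eqref{compat} their scalar products satisfy
$$
(a_j,a_l)=K_k(s_j,s_l)\,,\qquad(a_j,a')=F_k(s_j,\bt')\,,\qquad(a',a')\le Cb(t_2)\,.
$$
The Cauchy--Schwarz inequality gives
$$
\Big|\frac1N\sum_{j=1}^N\varphi(s_j)F_k(s_j,\bt')\Big|^2\le\frac{Cb(t_2)}{N^2}\sum_{j,l=1}^N\varphi(s_j)\varphi(s_l)K_k(s_j,s_l)\,.
$$
We integrate with respect to $\tau^N$ and use Jensen's inequality on the left. The terms with $j=l$ contribute $O(1/N)$, because $|K_k(s,s)|\le Cb(s)$. Letting $N\to\infty$ we obtain \eqref{bessel}.

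\medskip\noindent
{\it Step 3. Finite dimensional approximation.}
Let $\Pi_n$ be orthogonal projections of finite rank in $L^2(\tau)$ which converge strongly to the identity. We write $\Pi^i_n$ for their action on the $i$-th variable. By hypothesis and dominated convergence, $K_k$ converges in $L^2(\tau^2)$. Therefore
$$
\omega_n:=\sup_k\|K_k-\Pi^1_nK_k\|_{L^2(\tau^2)}\longrightarrow0\,.
$$
If $\Pi_n\varphi=0$ and $\|\varphi\|_{L^2(\tau)}\le1$, the double integral in \eqref{bessel} is at most $\omega_n$. Taking the supremum over these $\varphi$ and integrating in $\bt'$, we find
$$
\sup_k\|F_k-\Pi^1_nF_k\|^2_{L^2(\tau^m)}\le C\,\omega_n\int_Ab\,d\tau\longrightarrow0\,.
$$
The same argument applies to each variable. Hence
$$
\sup_k\|F_k-\Pi^1_n\cdots\Pi^m_nF_k\|_{L^2(\tau^m)}\le\sum_{i=1}^m\sup_k\|F_k-\Pi^i_nF_k\|_{L^2(\tau^m)}\longrightarrow0\,.
$$
Since $F_k$ is bounded in $L^2(\tau^m)$ and $\Pi^1_n\cdots\Pi^m_n$ has finite rank, this proves \eqref{goal}.
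\end{proof}

\begin{remark}
Theorem~\ref{twotimes} is sharp in two respects; here $\tau$ is the Lebesgue measure on $[0,1]$. One time is not enough: for $m=1$ the measures $\nu^k_t$ of Theorem~\ref{counter} do not depend on $k$, while $\nu^k_{st}$ has the moment $e^{\ii k(t-s)}$, which has no almost everywhere convergent subsequence. Moreover, the case $m=2$ shows that the set of convergence need not contain a product $\Theta^3$ with $\Theta$ of positive measure.
\end{remark}

\end{document}
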